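# A short proof that finite action Morse homology computes vanishing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doan and Muñoz-Echániz attach a Morse complex to a function $f$ on the interior $M$ of a compact manifold with corners, by perturbing it to $f+\varepsilon/\tau$, where $\tau$ vanishes on the boundary. They prove that the complex computes $H_*(M,\{f<-\lambda\})$. For the real part of a regular function on a smooth complex variety, this is the homology of vanishing cycles. We give a short proof of both results under the same hypotheses. Solving $f+\varepsilon/\tau=c$ for $\varepsilon$ produces a single function on the compactification, and its gradient flow retracts $\{f<c\}$ onto $\{f+\varepsilon/\tau\le c\}$. This retraction replaces both the continuation theory and the passage to the limit $\varepsilon\to0$.

## 1. The theorems, and what is new

### Setting

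We recall the setting of [DM]. Let $\overline M$ be a compact manifold with corners, with interior $M$. All functions and metrics are of class $C^k$ for a fixed $2\le k\le\infty$. (Finite $k$ is needed only for varieties that are not quasi-projective.) A *critical point* of a function on $\overline M$ is a critical point of its restriction to a stratum.

Let $\tau$ and $\bar f$ be functions on $\overline M$. Assume that $\tau>0$ on $M$, and that every boundary point is the centre of a corner chart $(x,y)\in\mathbb R^{n-m}\times\mathbb R^m_{\ge0}$ in which
$$\tau=\varphi\prod_j y_j^{\alpha_j},\qquad \varphi>0,\quad \alpha_j\in\mathbb Z_{>0}.$$
On $M$ put $f=\bar f/\tau$ and $f_\varepsilon=f+\varepsilon/\tau$. Define
$$\Sigma=\{(\varepsilon,c)\in\mathbb R^2 : c\text{ is a critical value of }f_\varepsilon\},\qquad \mathcal C=\{c:(0,c)\in\overline\Sigma\}.$$
The *finite action condition* has two parts.

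- **(F1)** The set $\mathcal C$ is bounded.
- **(F2)** The critical values of $\bar f$ on the boundary strata do not accumulate at $0$.

The *logarithmic tangent bundle* of $\overline M$ has local frames $\partial_{x_i},\,y_j\partial_{y_j}$. A *cone metric* on $M$ is a metric $g=\bar g/\tau$, where $\bar g$ is a metric on this bundle. A *small perturbation* of $f_\varepsilon$ is a function
$$u=f+e/\tau,$$
where $e$ is sufficiently $C^1$-close on $\overline M$ to the constant $\varepsilon$. This includes $u=f_\varepsilon$.

Fix $\lambda>0$ with $\mathcal C\subset(-\lambda,\lambda)$. When $(u,g)$ is Morse–Smale in the window $\{|u|<\lambda\}$, let $HM_*(u,g)$ be the homology of the Morse complex generated by the critical points in that window. The *finite action Morse homology* $HM_*(M,f)$ is the direct limit of these groups under continuation maps as $\varepsilon\downarrow0$. Coefficients are in $\mathbb Z$.

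**Theorem 1.** *Assume (F1) and (F2). There is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$, every small perturbation $u$ of $f_\varepsilon$, and every cone metric $g$.*

*(a) The metric $g$ is complete, $(u,g)$ satisfies the Palais–Smale condition, and $\pm\lambda$ are regular values of $u$.*

*(b) The inclusion $(\{u\le\lambda\},\{u\le-\lambda\})\subset(M,\{f<-\lambda\})$ is an isomorphism on homology. For Morse–Smale $(u,g)$ it therefore induces a canonical isomorphism*
$$\Phi:HM_*(u,g)\longrightarrow H_*(M,\{f<-\lambda\}).$$

*(c) The maps $\Phi$ commute with continuation maps. Hence the continuation maps are isomorphisms, and canonically*
$$HM_*(M,f)\cong H_*(M,\{f<-\lambda\}).$$

*The same holds in cohomology. The groups are independent of $\lambda$ and of the compactification.*

Now let $F$ be a regular function on a smooth complex algebraic variety $X$. The construction of [DM] uses the following choices:

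- a smooth complete variety $Y\supset X$ such that $Y\setminus X=D_1\cup\dots\cup D_\ell$ is a simple normal crossing divisor, which exists by Nagata and Hironaka;
- positive integers $\alpha_i$ at least as large as the pole order of $F$ along $D_i$;
- semialgebraic $C^k$ Hermitian metrics on the line bundles $\mathcal O(D_i)$, for example real algebraic ones when $Y$ is projective.

Let $s_i$ be the canonical section of $\mathcal O(D_i)$. Take $f=\operatorname{Re}F$ and $\tau=\prod\|s_i\|^{\alpha_i}$, and let $\overline M$ be the real oriented blow-up of $Y$ along the $D_i$, recalled in §4.

**Theorem 2.** *For all such choices, $(\overline M,\tau,\tau f)$ is as above and satisfies (F1) and (F2). For large $\lambda$ there is a canonical isomorphism with the homology of vanishing cycles:*
$$HM_*(X,\operatorname{Re}F)\cong H_*(X,F^{-1}(-\lambda)).$$

### Previous work

For a function satisfying the Palais–Smale condition, the comparison of Morse and singular homology is classical; see [AM]. Here $f$ may violate that condition and may have a non-compact critical set. Theorems 1 and 2 are the main results of Doan and Muñoz-Echániz [DM], and theirs is the only earlier proof I know.

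To show that the groups stabilise as $\varepsilon\to0$, they develop continuation in an action window using Floer's slow gradient equation. This takes an energy estimate, compactified moduli spaces, and chain homotopy and composition arguments. They then compute the limit by an exhaustion with growing windows. In the algebraic case they prove (F1) using Milnor's uniform bound on Betti numbers and the curve selection lemma. They obtain the Hermitian metrics from Shiota's embedding and approximation theorems.

### What is new

The contribution of this note is the proof.

1. Lemma 3 shows that $\{u\le c\}$ is a deformation retract of $\{f<c\}$ at each fixed small $\varepsilon$. So $\Phi$ is induced by an inclusion of spaces, and we prove that it is an isomorphism without continuation maps or a limit in $\varepsilon$. Continuation maps appear only in §5, to match the definition in [DM], and their invertibility is a consequence.
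2. The algebraic case of (F1) follows because a plane semialgebraic curve has finite frontier.
3. The Hermitian metrics are given by a formula.

No result of [DM] is assumed. The Palais–Smale computation and the blow-up are essentially theirs and are redone below. The retraction is the flow argument of [Mi, Theorem 3.1], applied to the quotient $(c-f)/\tau^{-1}$. Viewing a pencil of hypersurfaces as the level sets of a quotient is an old device. A related retraction between sublevel sets in a linear family of functionals appears, in a PDE setting, in [AN, Proposition 5.4].

## 2. Standard tools

We use two facts from Morse theory. Let $g$ be a complete metric, and let $u$ satisfy the Palais–Smale condition: every sequence on which $u$ is bounded and $|du|_g\to0$ has a convergent subsequence.

- **(M1)** If $[a,b]$ contains no critical value of $u$, then $\{u\le a\}$ is a deformation retract of $\{u\le b\}$ [P]. (The gradient is bounded away from zero between the two levels, and one flows down to level $a$.)
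- **(M2)** Let $a<b$ be regular values, and let $(u,g)$ be Morse–Smale in $\{a<u<b\}$. Then the Morse complex of this window is defined and finitely generated. Its homology and cohomology are canonically those of $(\{u\le b\},\{u\le a\})$ [AM, §2].

The Morse–Smale condition is achieved by the usual small perturbation of the function and the metric [AM, §2]. For finite $k$, first approximate $f_\varepsilon$ by a smooth function in the strong $C^k$ topology on $M$ and take $\bar g$ smooth. This suffices because $g$ and $\bar g$ have the same gradient lines.

We regard differentials on $\overline M$ as *logarithmic forms*, that is, sections of the dual of the logarithmic tangent bundle. We write $|\cdot|$ for the $\bar g$-norm. Three facts can be read off in a corner chart.

- The form $dh$ has components $\partial_{x_i}h$ and $y_j\partial_{y_j}h$. It vanishes exactly at the critical points of $h$.
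- Logarithmic vector fields are tangent to all strata. Since $\overline M$ is compact, their flows, time-dependent or not, exist for all time and preserve $M$.
- The form $d\tau/\tau=d\varphi/\varphi+\sum\alpha_j\,dy_j/y_j$ extends to a logarithmic form on $\overline M$.

By the last fact, the proper function $\log\tau$ on $M$ has bounded $\bar g$-gradient. Hence $\bar g$ is complete on $M$, and so is $g\ge\bar g/\max\tau$.

## 3. The isomorphism

For $c\in\mathbb R$ define a function on $\overline M$, independent of $\varepsilon$, by
$$h_c=c\tau-\bar f.$$
For $u=f+e/\tau$ we have
$$\tau\,(c-u)=h_c-e. \tag{1}$$
In particular,
$$\{u\le c\}=M\cap\{h_c\ge e\},\qquad \{f<c\}=M\cap\{h_c>0\}.$$
Differentiating (1) gives
$$\tau\,du=-d(h_c-e)+(h_c-e)\,\frac{d\tau}{\tau}. \tag{2}$$
So $\tau\,du$ extends to a logarithmic form on $\overline M$, and it equals $-d(h_c-e)$ wherever $h_c=e$.

**Lemma 3.** *Assume (F2), and let $c\notin\mathcal C$. There is $\varepsilon_c>0$ such that, for $0<\varepsilon<\varepsilon_c$ and every small perturbation $u$ of $f_\varepsilon$:*

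*(i) $\{u\le c\}$ is a deformation retract of $\{f<c\}$;*

*(ii) $c$ is a regular value of $u$, and $(u,g)$ satisfies the Palais–Smale condition for every cone metric $g$.*

*Proof.* Write $h=h_c$. We first claim that $h$ has no critical value in some interval $(0,\varepsilon_c)$. On the boundary strata $h=-\bar f$, so there the claim follows from (F2). On $M$, equation (2) with $e=\varepsilon$ shows that $\varepsilon$ is a critical value of $h$ exactly when $(\varepsilon,c)\in\Sigma$. This fails for small $\varepsilon$ because $(0,c)\notin\overline\Sigma$.

Let $0<\varepsilon<\varepsilon_c$, and choose a compact interval $J\subset(0,\varepsilon_c)$ with $\varepsilon$ in its interior. Fix one metric $\bar g$, and let $V$ be the $\bar g$-gradient of $h$. On the compact set $h^{-1}(J)$ we have $|dh|\ge\kappa$ for some $\kappa>0$. The only smallness we require of the perturbation is that $e$ take values in $J$ and that $|de|<\kappa$. Then
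$$V(h-e)\ \ge\ |dh|\,(|dh|-|de|)\ >\ 0\qquad\text{on }\{h=e\}. \tag{3}$$

(i) Suppose $0<h(p)\le e(p)$. Until the forward $V$-orbit of $p$ reaches $\{h=e\}$, it stays in the compact set $\{h(p)\le h\le\max J\}$. On that set $Vh=|dh|^2$ has a positive lower bound. So the orbit reaches $\{h=e\}$ at a finite time $T(p)\ge0$.

By (3), this time is unique and depends continuously on $p$. Extend $T$ by zero on $\{h\ge e\}$. Flowing for time $tT(p)$, with $0\le t\le1$, is a deformation retraction of $\{h>0\}$ onto $\{h\ge e\}$. It preserves $M$, so it restricts to a deformation retraction of $\{f<c\}$ onto $\{u\le c\}$.

(ii) By (2) and (3), the form $\tau\,du$ does not vanish on $\{h=e\}$. At interior points this says that $c$ is a regular value of $u$.

Now let $p_n\in M$ converge to a boundary point $p$, with $u(p_n)$ bounded. Then $h(p)=e(p)$ by (1), so $\tau\,du\ne0$ at $p$. For every cone metric it follows that
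$$|du|_g^2=|\tau\,du|^2/\tau\longrightarrow\infty\quad\text{along }p_n.$$
Since $\overline M$ is compact, the Palais–Smale condition holds. ∎

**Lemma 4.** *Assume (F2). If $[a,b]\cap\mathcal C=\emptyset$, then $\{f<a\}\subset\{f<b\}$ is a homotopy equivalence.*

*Proof.* The compact segment $\{0\}\times[a,b]$ misses $\overline\Sigma$. So for small $\varepsilon>0$, the function $f_\varepsilon$ has no critical value in $[a,b]$. Consider the square of inclusions
$$\begin{array}{ccc}\{f_\varepsilon\le a\}&\longrightarrow&\{f_\varepsilon\le b\}\\ \downarrow&&\downarrow\\ \{f<a\}&\longrightarrow&\{f<b\}.\end{array}$$
The vertical maps are homotopy equivalences by Lemma 3(i). The top map is one by Lemma 3(ii) and (M1). Hence so is the bottom map. ∎

**Proof of Theorem 1(a) and (b).** Put $\varepsilon_0=\min(\varepsilon_\lambda,\varepsilon_{-\lambda})$. Part (a) is Lemma 3(ii), together with the completeness shown in §2.

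By Lemma 4, the inclusion $\{f<\lambda\}\subset\{f<\Lambda\}$ is a homotopy equivalence for every $\Lambda>\lambda$. Every singular chain in $M$ lies in some $\{f<\Lambda\}$. So $\{f<\lambda\}\subset M$ is an isomorphism on homology. By Lemma 3(i), the same is then true of both inclusions
$$\{u\le\lambda\}\subset M,\qquad \{u\le-\lambda\}\subset\{f<-\lambda\}.$$
The five lemma and (M2) give (b). The universal coefficient theorem gives the statement in cohomology.

Finally, the group $H_*(M,\{f<-\lambda\})$ does not involve the compactification. By Lemma 4 applied to $[-\Lambda,-\lambda]$, it is unchanged when $\lambda$ is increased. ∎

The proof allows us to take for $\varepsilon_0$ the least positive critical value of the two functions $h_{\pm\lambda}$, or $\infty$ if there is none.

## 4. The algebraic case

We use three basic facts about semialgebraic sets [BCR, Chapter 2].

- A set defined from semialgebraic sets by a first-order formula is semialgebraic. This applies to critical sets and to images.
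- A semialgebraic set is a finite union of connected smooth manifolds. Applied to the critical set, this shows that a semialgebraic $C^1$ function on a semialgebraic manifold has finitely many critical values.
- A nonempty semialgebraic set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$.

**Proof of Theorem 2.** Cover $Y$ by finitely many affine open sets $A$ on which all the bundles $\mathcal O(D_i)$ are trivialised. Embed each $A$ as a closed subvariety of some $\mathbb C^N$. On $A$ the $s_i$ are regular functions, and so is $G=F\prod s_i^{\alpha_i}$.

*Hermitian metrics of the required kind exist.* For finite $k$, let $\chi_A(z)=\max(R-|z|^2,0)^{k+1}$ on $A$. It has compact support, so it extends by zero to a semialgebraic $C^k$ function on $Y$. Since $Y$ is compact, the $\chi_A$ have no common zero when $R$ is large. Then $\|\cdot\|^2=\sum_A\chi_A|\cdot|_A^2$ is such a metric, where $|\cdot|_A$ is the absolute value in the trivialisation over $A$. The rest of the proof applies to any choice of metrics.

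*The compactification.* A point of the real oriented blow-up $\overline M$ is a point $z\in Y$ together with, for each $i$, a closed real ray from $0$ in $\mathcal O(D_i)_z$ that contains $s_i(z)$. This is a closed subset of a torus bundle over $Y$, so it is compact. Over $A$ it is the semialgebraic set
$$\{(z,r,w)\in A\times\mathbb R^\ell_{\ge0}\times(S^1)^\ell:\ s_i(z)=r_iw_i\text{ for all }i\}.$$

The $s_i$ that vanish at a given point of $A$ are part of a holomorphic coordinate system there, and we have replaced them by polar coordinates. So $\overline M$ is a manifold with corners with interior $X$. Its strata are determined by which $r_i$ vanish. Over $A$,
$$\tau=\varphi\prod r_i^{\alpha_i},\qquad \bar f=\tau f=\varphi\,\operatorname{Re}\Big(G\prod w_i^{-\alpha_i}\Big),$$
where $\varphi$ is a positive semialgebraic $C^k$ function of $z$. Thus we are in the setting of §1. Moreover $\tau$, $\bar f$ and the strata are semialgebraic over each of the finitely many sets $A$.

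*Finite action.* The function $\bar f$ has finitely many critical values on the boundary strata, which gives (F2).

The set $\Sigma\subset\mathbb R^2$ is semialgebraic. Each $f_\varepsilon$ has finitely many critical values, so $\Sigma$ meets each line $\{\varepsilon=\text{const}\}$ in a finite set. Hence $\dim\Sigma\le1$, and $\overline\Sigma\setminus\Sigma$ is finite. So $\overline\Sigma$ also meets the line $\{\varepsilon=0\}$ in a finite set. That is, $\mathcal C$ is finite, which gives (F1).

*Vanishing cycles.* By [V, Corollaire 5.1], $F$ is a locally trivial fibration over the complement of a finite subset of $\mathbb C$. For large $\lambda$ it is therefore trivial over the contractible half-plane $\{\operatorname{Re}\zeta\le-\lambda\}$. So both inclusions
$$\{\operatorname{Re}F<-\lambda\}\ \subset\ \{\operatorname{Re}F\le-\lambda\}\ \supset\ F^{-1}(-\lambda)$$
are homotopy equivalences. Theorem 1 now gives the result. ∎

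The finite action step used only a finite cover on which the data are semialgebraic. It applies equally to real compactifications with that property.

## 5. Compatibility with continuation maps

It remains to prove Theorem 1(c). We use the standard naturality of (M2).

**(M3)** *Let $(u,g)$ and $(u',g')$ be Morse–Smale pairs as in Theorem 1. Let $\psi$ be a diffeomorphism of $M$ that maps $\{u\le c\}$ into $\{u'\le c\}$ for $c=\pm\lambda$. Suppose that $\psi(W^{\mathrm u}(p))$ is transverse to $W^{\mathrm s}(p')$ for all critical points $p,p'$ in the two windows. Then*
$$p\longmapsto\sum_{\operatorname{ind}p'=\operatorname{ind}p}\#\big(\psi(W^{\mathrm u}(p))\cap W^{\mathrm s}(p')\big)\,p'$$
*is a chain map. Under (M2) it induces $\psi_*$ in homology and $\psi^*$ in cohomology.*

The absolute version is in [AS, Appendix A]. We recall the argument to show that it applies to pairs.

Let $\phi_t$ be the negative gradient flow. Let $N_j$ be the union of $\{u<-\lambda\}$ and the forward orbits of suitable small open neighbourhoods of the generators of index at most $j$. The isomorphism (M2) identifies the Morse complex with the cellular complex $H_j(N_j,N_{j-1})$. The unstable discs form a basis, and coordinates are intersection numbers with stable manifolds [AM, §2].

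Let $K_j$ be the part in $\{u\ge-\lambda\}$ of the unstable manifolds of the generators of index at most $j$. By compactness of gradient lines up to breaking, $K_j$ is compact, and $N_j\cap\{u\ge-\lambda\}$ can be chosen inside any neighbourhood of $K_j$.

By transversality, $\psi(K_j)$ misses the stable manifolds of index greater than $j$. So each of its points flows into the open, forward invariant set $N'_j$. Hence $\phi'_T\psi(K_j)\subset N'_j$ for some $T>0$ and all $j$. After shrinking the $N_j$, the map $\phi'_T\psi$ preserves the filtrations. It induces the displayed map on cellular complexes, and it is homotopic to $\psi$ as a map of pairs. This proves (M3).

**Proof of Theorem 1(c).** Let $(u_s,g_s)$, with $0\le s\le1$ and $u_s=f+e_s/\tau$, be a generic path of pairs as in Theorem 1 with Morse–Smale endpoints. The value of $\varepsilon$ may vary along it. Extend the path constantly to $s\in\mathbb R$. Its continuation map at speed $\delta>0$ counts solutions of
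$$\dot x(t)=-\nabla^{g_s}u_s(x(t)),\qquad s=\delta t,$$
that join critical points in the two windows.

The gradient is $\bar g_s$-dual to $\tau\,du_s$, so it is a logarithmic vector field by (2). The flow $\psi_s$ from time $0$ to time $s/\delta$ is therefore a diffeomorphism of $M$. Solutions from $p$ to $p'$ correspond to points of $\psi_1(W^{\mathrm u}(p))\cap W^{\mathrm s}(p')$, and genericity of the path means that these intersections are transverse. So the continuation map is the count in (M3) for $\psi=\psi_1$.

Let $c=\pm\lambda$. Whenever a solution has $u_s(x(t))=c$, equation (2) gives
$$\tau\,\frac{d}{dt}\,u_s(x(t))=\delta\,\partial_se_s-|d(h_c-e_s)|^2_{\bar g_s}.$$
By (3), the squared norm has a positive lower bound on the compact set $\{h_c=e_s\}\subset[0,1]\times\overline M$. So the derivative is negative for all small $\delta$, which is the case used in [DM]. If $\partial_se_s\le0$, as when $\varepsilon$ decreases, it is negative for every $\delta$.

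Thus no solution crosses the level $c$ upwards, and
$$\psi_s(\{u_0\le c\})\ \subset\ \{u_s\le c\}\ \subset\ \{f<c\}\qquad(0\le s\le1).$$
By (M3), the continuation map induces $(\psi_1)_*$. The same inclusions show that $\psi_s$ is a homotopy of maps of pairs
$$(\{u_0\le\lambda\},\{u_0\le-\lambda\})\longrightarrow(M,\{f<-\lambda\}),$$
from the inclusion to $\psi_1$. Hence $\Phi_1\circ(\psi_1)_*=\Phi_0$, and dually in cohomology. ∎
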